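\documentclass[final]{aipproc}
\usepackage{amsmath}
\usepackage{amssymb}
\layoutstyle{8x11single}

\begin{document}

\title{Radiative Resonant Leptogenesis and Lepton Flavour Violation with Four Heavy Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\classification{11.30.Er, 14.60.St, 98.80.Cq}
\keywords{Resonant Leptogenesis, Lepton Flavour Violation}
{address={}}

\begin{abstract}
We determine how many heavy Majorana neutrinos are needed for successful leptogenesis and an observable $\mu\to e\gamma$ rate, when their masses are exactly universal at the GUT scale and are split only radiatively. We use momentum-averaged density-matrix equations at first order in the squared charged-lepton Yukawa couplings. For three or fewer heavy neutrinos, we derive a texture-independent bound on the baryon asymmetry, which implies $B(\mu\to e\gamma)<4\times10^{-16}$. We then construct a model with four heavy neutrinos whose asymmetry becomes independent of the light--heavy mixing when the mixing is large. At a mass of 1~TeV, it accommodates the oscillation data, the observed baryon asymmetry and $B(\mu\to e\gamma)\approx10^{-13}$.
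\end{abstract}

\maketitle

\section{Introduction}

Leptogenesis~\cite{FY} relates the baryon asymmetry of the Universe (BAU), $\eta_B^{\rm obs}\approx6.1\times10^{-10}$~\cite{Planck}, to the origin of neutrino masses. Resonant leptogenesis (RL)~\cite{RL} can take place at the TeV scale, where heavy neutrinos may also induce observable lepton flavour violation (LFV). It requires nearly degenerate masses. An economical explanation is that the masses are equal at the GUT scale and are split by renormalization group (RG) effects alone. Deppisch and Pilaftsis~\cite{DP}, building on resonant $\tau$-leptogenesis~\cite{RtauL}, proposed that three such neutrinos give both the BAU and a testable $\mu\to e\gamma$ rate.

It was later shown that the asymmetry in this scenario vanishes at fourth order in the neutrino Yukawa couplings, and the model was repaired by giving up universality~\cite{nogo}. The next order in these couplings requires masses above $10^{12}$~GeV~\cite{PT}. With freely chosen splittings, three heavy neutrinos do allow both leptogenesis and large LFV~\cite{DGK,GKP}. Radiative splittings have also been studied in inverse and linear seesaw models~\cite{DDV,SZD}, and the leptogenesis regions found in~\cite{DDV} lie beyond the reach of MEG~II.

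The no-go theorem of~\cite{nogo} does not cover the running induced by the $\tau$ Yukawa coupling $y_\tau$. This source of CP asymmetry was found in~\cite{GJN}, for neutrino couplings far too small to give LFV. With two singlets it fell short of the BAU by a factor of two, although it can succeed if a third, much heavier singlet is added~\cite{BGJN}. To our knowledge, it has remained open whether exact universality is compatible with both the BAU and an observable $\mu\to e\gamma$ rate.

Here we show that it is, and that the minimum number of heavy neutrinos is four. With three, a large mixing leaves only one long-lived state. Its decays produce flavour asymmetries, which the couplings responsible for LFV then erase. With four, a long-lived pair produces a net lepton number, which those couplings conserve. We use the mechanism of~\cite{GJN}, the weak washout by a quasi-Dirac pair~\cite{BHJ} and lepton flavour equilibration~\cite{LFE}. The new results are the bound~(\ref{bound}) and the model~(\ref{model}) with its asymmetry.

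\section{O(${\cal N}$) Flavour Symmetry}

We add ${\cal N}$ singlets $\nu_{jR}$ to the Standard Model,
\begin{equation}
-{\cal L}=\bar L\Phi\,y\,l_R+\bar L\tilde\Phi\,h\,\nu_R+\tfrac12\bar\nu_R^C\,m_M\,\nu_R+{\rm H.c.},\qquad m_M(M_X)=m_N{\bf 1},
\end{equation}
with $y={\rm diag}(y_e,y_\mu,y_\tau)$, $M_X=2\times10^{16}$~GeV and $0.1~{\rm TeV}\le m_N\le10$~TeV. The one-loop RG equations are (see e.g.~\cite{GJN})
\begin{equation}
16\pi^2\frac{dm_M}{d\ln\mu}=m_Mh^\dagger h+(h^\dagger h)^Tm_M,\qquad
16\pi^2\frac{dh}{d\ln\mu}=\Big({\cal T}+\tfrac32hh^\dagger-\tfrac32y^2\Big)h,
\end{equation}
where ${\cal T}$ is flavour blind. We define $a=(m_N/16\pi)^{1/2}h(m_N)$, with columns $a_j\in\mathbb{C}^3$. The width matrix is then $\Gamma=2\,{\rm Re}(a^\dagger a)$. Integrating the first equation along the solution of the second gives, at order $h^2$,
\begin{equation}\label{DM}
\Delta m_M=-\lambda\Gamma+\Delta,\qquad \Delta=2\lambda\,{\rm Re}(a^\dagger\Xi a),\qquad \Xi={\rm diag}(\xi_e,\xi_\mu,\xi_\tau),
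\end{equation}
where
\begin{equation}
\lambda\approx\frac1\pi\ln\frac{M_X}{m_N},\qquad \xi_l\approx\frac{3y_l^2}{32\pi^2}\ln\frac{M_X}{m_N},\qquad \xi\equiv\xi_\tau,\qquad \zeta\equiv\frac{\lambda\xi}{1+4\lambda^2}\approx\frac{3y_\tau^2}{128\pi}.
\end{equation}
The flavour-blind running changes $\lambda$ by about 10\%. Our bound will use only $0\le\xi_l\le\xi$, $\lambda\le12$ and $\zeta\le8\times10^{-7}$.

Up to an overall phase, the seesaw formula reads
\begin{equation}\label{seesaw}
aa^T=c\,m^\nu,\qquad c=\frac{m_N^2}{8\pi v^2},\qquad v=246~{\rm GeV}.
\end{equation}
The splitting~(\ref{DM}) corrects this only multiplicatively, since each term of $a\,\Delta m_M\,a^T$ contains $aa^T$. Let $m_{\max}$ be the largest light-neutrino mass. We take $m_{\max}\le0.06$~eV, as follows from $\sum m_\nu<0.12$~eV~\cite{Planck}. LFV is governed by $\Omega=v^2hh^\dagger/(2m_N^2)$, whose largest eigenvalue we call $\theta^2$. In terms of operator norms, we set
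\begin{equation}\label{sdef}
\Gamma_\nu=2\|aa^T\|,\qquad\Gamma_+=\|aa^\dagger\|,\qquad s^2=\frac{\Gamma_\nu}{\Gamma_+}=\frac{2m_{\max}}{m_N\theta^2}.
\end{equation}
Large mixing means small $s$, and we assume $s\le10^{-3}$. The symbol $\lesssim$ will denote an inequality that holds up to a factor $1+{\cal O}(s)$ smaller than $1.005$.

We use the O(${\cal N}$) freedom to diagonalize $\Gamma$, so that $\Gamma_j=2|a_j|^2$, and we write
\begin{equation}
\bar\Gamma_{jk}=\tfrac12(\Gamma_j+\Gamma_k),\qquad b_{jk}=2\,{\rm Im}(a_j^\dagger a_k).
\end{equation}

For ${\cal N}\le3$, a large mixing forces an approximately conserved lepton number~\cite{KS}. We need a quantitative form of this fact. It suffices to take ${\cal N}=3$, since decoupled singlets may be added. The non-zero eigenvalues of $\Gamma$ are those of
\begin{equation}
\begin{pmatrix}a\\a^*\end{pmatrix}\begin{pmatrix}a^\dagger&a^T\end{pmatrix}
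=\begin{pmatrix}aa^\dagger&aa^T\\a^*a^\dagger&a^*a^T\end{pmatrix}.
\end{equation}
By Weyl's inequality, the six ordered eigenvalues of this matrix lie within $\Gamma_\nu/2$ of those of $aa^\dagger$, each counted twice. The fourth vanishes, so the second eigenvalue of $aa^\dagger$ is at most $\Gamma_\nu/2$. Hence
\begin{equation}\label{widths}
|\Gamma_{1,2}-\Gamma_+|\le\Gamma_\nu/2,\qquad\Gamma_3\le\Gamma_\nu .
\end{equation}

Next, put $d=a_2-ia_1$ and $d'=a_2+ia_1$, choosing the sign of $a_2$ so that $|d|\le|d'|$. The matrix $d'd^T+dd'^T=2(aa^T-a_3a_3^T)$ has norm at least $|d||d'|$ and at most $2\Gamma_\nu$. Since $|d|^2+|d'|^2=\Gamma_1+\Gamma_2$, we find
\begin{equation}\label{dbound}
|d|^2\lesssim2s^2\Gamma_\nu,\qquad b_{12}=\bar\Gamma_{12}-|d|^2 .
\end{equation}
Thus $N_{1,2}$ form a quasi-Dirac pair. The imaginary part of $a_j^\dagger(aa^T)a_k^*$ equals $b_{jk}(\Gamma_k-\Gamma_j)/4$, so
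\begin{equation}\label{overlap}
|b_{k3}|\lesssim s^2\sqrt{\Gamma_3\Gamma_+},\qquad k=1,2 .
\end{equation}
Finally, in the off-diagonal elements of $\Delta$ we may replace $\Xi$ by $\Xi-\xi/2$, whose norm is at most $\xi/2$. Inserting $a_2=ia_1+d$ gives
\begin{equation}\label{Dbound}
|\Delta_{12}|\le\lambda\xi|a_1||d|\lesssim\lambda\xi\Gamma_\nu,\qquad
(\Delta_{13}^2+\Delta_{23}^2)^{1/2}\lesssim\tfrac12\lambda\xi\sqrt{\Gamma_3\Gamma_+}.
\end{equation}

In~(\ref{DM}) we have dropped terms of higher order in $h$ alone. They slightly shift the diagonal masses, but by~(\ref{overlap}) their elements between the pair and a long-lived state carry a factor $s^2$. The resulting misalignment, studied in~\cite{PT}, is of order $m_Nm_{\max}\ln(M_X/m_N)/(4\pi^2v^2)<10^{-11}$. This is negligible next to $\xi\approx3\times10^{-5}$.

\section{Resonant Leptogenesis}

Since the splittings can be smaller than the widths, we describe the heavy neutrinos by a density matrix $\rho$. We use the kinetic equations of~\cite{KST}, averaged over momentum, with vacuum rates for decays and inverse decays. These rates do not depend on helicity.

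Let $z=m_N/T$, and measure densities in units of $2T^3/\pi^2$. The equilibrium density of one heavy neutrino is $n=z^2K_2(z)/2$. We use the mean proper time $t$, with
\begin{equation}
dt=\frac{K_1(z)}{K_2(z)}\frac{z\,dz}{H_N},\qquad\frac{d\ln n}{dz}=-\frac{K_1(z)}{K_2(z)},\qquad
\frac{\Gamma_\nu}{H_N}=\frac{m_{\max}}{1.07~{\rm meV}}\le56.2,
\end{equation}
where $H_N$ is the Hubble rate at $z=1$. Let $q_l$ be the density of $L_l-B/3$. The sum of the lepton and Higgs chemical potentials, divided by $T$, is $\mu_l=(Cq)_l$, with the spectator matrix~\cite{NNRR}
\begin{equation}
C=\frac{12}{711\pi^2}\begin{pmatrix}257&20&20\\20&257&20\\20&20&257\end{pmatrix},\qquad C_{ll}<0.44,\qquad\chi\equiv\sum_{l,l'}(C^{-1})_{ll'}=5.91 .
\end{equation}
Define $u_l=n\mu_l$, $\hat u={\rm diag}(u_l)$, $(A_l)_{jk}=a_{lj}^*a_{lk}$ and $b_{jk}(u)=2\,{\rm Im}(a_j^\dagger\hat ua_k)$. The equations are
\begin{align}
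\dot\rho&=-i[\Delta m_M,\rho]-\tfrac12\{\Gamma,\rho-n\}+i\,b(u),\label{KE1}\\
\dot q_l&={\rm Tr}\big[(A_l-A_l^*)\rho\big]-2u_l\,{\rm Tr}A_l .\label{KE2}
\end{align}
Initially $q=0$, and $\rho$ is either thermal or zero. The BAU is fixed at sphaleron freeze-out, $z_f=m_N/(130~{\rm GeV})$. With the conversion factor $28/79$ and the entropy dilution,
\begin{equation}\label{etaB}
\eta_B=-1.08\times10^{-2}\,q_{\rm tot}(z_f),\qquad q_{\rm tot}=\sum_lq_l .
\end{equation}
We work to first order in $\Delta$, and otherwise make no expansion of (\ref{KE1}) and (\ref{KE2}) in the neutrino Yukawa couplings.

We first compute the source. Write $\rho=n+\rho^f+\sigma$, where $n+\rho^f$ solves (\ref{KE1}) for $u=0$ and $\sigma(0)=0$. At $\Delta=0$, $\rho^f$ is diagonal, with $\rho^f_{jj}=e^{-\Gamma_jt}*J$, and no asymmetry arises. Here $*$ denotes convolution in $t$, and $J=-\dot n$ or $J=-\dot n-\delta(t)$ for the two initial conditions. At first order,
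\begin{equation}
\dot\rho^f_{jk}=-\gamma_{jk}\rho^f_{jk}+i\Delta_{jk}(\rho^f_{jj}-\rho^f_{kk}),\qquad\gamma_{jk}=\bar\Gamma_{jk}-i\lambda(\Gamma_j-\Gamma_k).
\end{equation}
Integration gives
\begin{equation}\label{rhof}
{\rm Im}\,\rho^f_{jk}=\frac{2\Delta_{jk}\;P_{jk}*J}{(1+4\lambda^2)(\Gamma_k-\Gamma_j)},\qquad
P_{jk}=e^{-\Gamma_jt}+e^{-\Gamma_kt}-2e^{-\bar\Gamma_{jk}t}\cos\big[\lambda(\Gamma_j-\Gamma_k)t\big].
\end{equation}
With $g=(\Gamma_k-\Gamma_j)/2$, the kernel equals $4e^{-\bar\Gamma_{jk}t}[\sinh^2(gt/2)+\sin^2(\lambda gt)]$, so
\begin{equation}\label{Pbound}
0\le P_{jk}\le(1+4\lambda^2)\,g^2t^2e^{-\min(\Gamma_j,\Gamma_k)t}.
\end{equation}
In particular, (\ref{rhof}) vanishes for equal widths. Now $J$ is a difference of two positive measures, each of weight at most one. For $f\ge0$, the $L^1$ and $L^2$ norms in time therefore obey
\begin{equation}\label{Young}
\|f*J\|_1\le2\|f\|_1,\qquad\|f*J\|_2\le\sqrt2\,\|f\|_2 .
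\end{equation}
The source in (\ref{KE2}) is $S_l={\rm Tr}[(A_l-A_l^*)\rho^f]$, and
\begin{equation}\label{uS}
\sum_lu_lS_l=2\sum_{j<k}b_{jk}(u)\,{\rm Im}\,\rho^f_{jk}.
\end{equation}

The response to this source is controlled by an $H$-theorem. Let $F={\rm Tr}\,\sigma^2+n\,q^TCq$. Since $\dot n\le0$, (\ref{KE1}) and (\ref{KE2}) imply
\begin{equation}\label{Hthm}
\tfrac12\dot F\le-D+\sum_lu_lS_l,\qquad D=\sum_l{\rm Tr}\big[A_l(\sigma-u_l)^2+A_l^*(\sigma+u_l)^2\big].
\end{equation}
Split $\sigma=X+iY$ into real and imaginary parts. In terms of Frobenius norms,
\begin{equation}
D=2\|aX\|_F^2+2\|E\|_F^2,\qquad E=\hat ua-iaY .
\end{equation}
The definition of $E$, whose columns we call $E_k$, yields two identities:
\begin{equation}\label{ids}
[\hat u,aa^\dagger]=Ea^\dagger-aE^\dagger,\qquad b_{jk}(u)=2\,{\rm Im}(a_j^\dagger E_k)+\Gamma_jY_{jk}.
\end{equation}
The first shows that the LFV amplitude $\Omega_{e\mu}\propto(aa^\dagger)_{e\mu}$ itself dissipates any difference $\mu_e-\mu_\mu$. Eliminating $Y_{jk}$ between the second and its transpose gives
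\begin{equation}\label{key}
(\Gamma_k-\Gamma_j)\,b_{jk}(u)=2\Gamma_k\,{\rm Im}(a_j^\dagger E_k)+2\Gamma_j\,{\rm Im}(a_k^\dagger E_j).
\end{equation}
This bounds every term of (\ref{uS}) by a multiple of $\sqrt D$, however small the coupling to any one lepton flavour may be.

\section{Three Heavy Neutrinos}

For ${\cal N}=3$, (\ref{widths}) and (\ref{key}) give
\begin{equation}
\big[b_{13}(u)^2+b_{23}(u)^2\big]^{1/2}\lesssim\sqrt{\Gamma_3D},\qquad
|\Gamma_2-\Gamma_1|\,|b_{12}(u)|\lesssim\Gamma_+^{3/2}\sqrt{2D}.
\end{equation}
Thus $\sum_lu_lS_l\le(\beta_3+\beta_{12})\sqrt D$, where $\beta_3(t)$ collects the terms $(1,3)$ and $(2,3)$ of (\ref{uS}), and $\beta_{12}(t)$ the term $(1,2)$. We now use (\ref{Dbound}) and (\ref{rhof})--(\ref{Young}), together with $\|P_{k3}\|_2\lesssim(2\Gamma_3)^{-1/2}$ and $\|t^2e^{-\Gamma t}\|_2=\tfrac{\sqrt3}{2}\Gamma^{-5/2}$:
\begin{align}
\|\beta_3\|_2&\lesssim2\sqrt{\Gamma_3}\cdot\zeta\sqrt{\frac{\Gamma_3}{\Gamma_+}}\cdot\frac{1}{\sqrt{\Gamma_3}}\le2\zeta s,\\
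\|\beta_{12}\|_2&\lesssim\sqrt2\,\Gamma_+^{3/2}\cdot\lambda\xi\Gamma_\nu\cdot\sqrt{\tfrac32}\,\Gamma_+^{-5/2}=\sqrt3\,(1+4\lambda^2)\,\zeta s^2\le\zeta s .
\end{align}
Maximizing the right-hand side of (\ref{Hthm}) over $D$ gives $\dot F\le(\beta_3+\beta_{12})^2/2$. Hence, at all times,
\begin{equation}\label{Fbound}
\sqrt F\le f_0\equiv2.15\,\zeta s .
\end{equation}
With $|u|=\max_l|u_l|$, the Cauchy--Schwarz inequality then implies
\begin{equation}\label{CS}
|q_{\rm tot}|\le\sqrt{\chi/n}\,f_0,\qquad|u|\le\sqrt{0.44\,n}\,f_0,\qquad2|Y_{12}|\le\sqrt2\,f_0 .
\end{equation}

The first of these bounds weakens at late times. There we follow $Q=q_{\rm tot}+2Y_{12}$, which includes the lepton number stored in the quasi-Dirac pair. At our order,
\begin{equation}\label{sig}
\dot\sigma_{jk}=-\gamma_{jk}\sigma_{jk}+ib_{jk}(u),\qquad
\dot q_{\rm tot}=\sum_lS_l+2\sum_{j<k}b_{jk}Y_{jk}-2\sum_ja_j^\dagger\hat ua_j .
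\end{equation}
By (\ref{dbound}) and $d^\dagger\hat ud=a_1^\dagger\hat ua_1+a_2^\dagger\hat ua_2-b_{12}(u)$, all terms of order $\Gamma_+$ cancel in $\dot Q$:
\begin{align}
\dot Q&=\sum_lS_l-2a_3^\dagger\hat ua_3+R,\label{Qdot}\\
R&=2\sum_{k=1,2}b_{k3}Y_{k3}-2|d|^2Y_{12}-2d^\dagger\hat ud+2\lambda(\Gamma_1-\Gamma_2)X_{12}.\nonumber
\end{align}
For integrals starting at $t=0$, the first equation in (\ref{sig}) gives
\begin{equation}
\int|\sigma_{jk}|\,dt\le\frac{\sqrt{\Gamma_j\Gamma_k}}{\bar\Gamma_{jk}}\int|u|\,dt,\qquad
\int|X_{12}|\,dt\le\frac{\lambda|\Gamma_1-\Gamma_2|}{\bar\Gamma_{12}}\int|Y_{12}|\,dt .
\end{equation}
Combining these with (\ref{widths})--(\ref{Dbound}), and using (\ref{uS}) at $u_l=1$ with $\|P_{k3}\|_1\lesssim1/\Gamma_3$, we obtain
\begin{equation}\label{Rbound}
\int|R|\,dt\lesssim(16+2\lambda^2)\,s^2\,\Gamma_\nu\int|u|\,dt,\qquad
\int\Big|\sum_lS_l\Big|\,dt\lesssim4\sqrt2\,\zeta s^2+4\lambda\xi s^4<6\zeta s^2 .
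\end{equation}
The remaining term in (\ref{Qdot}) is at most $\Gamma_\nu|u|$. By (\ref{CS}) and an integration by parts,
\begin{equation}\label{uint}
\Gamma_\nu\int_{z>z_1}|u|\,dt\le74.6\,f_0\Big[z_1\sqrt{n(z_1)}+\int_{z_1}^\infty\sqrt n\,dz\Big].
\end{equation}
Since $K_1/K_2$ increases with $z$, the last integral is at most $2\sqrt n\,K_2/K_1$ evaluated at $z_1$. At $z_1=9$ we have $n=2.543\times10^{-3}$ and $K_2/K_1=1.171$, so (\ref{uint}) is below $42.7f_0$. At $z_1=0$ the bracket is below 19, so $\int|R|\,dt<0.22f_0$.

For $z_f\le9$, (\ref{CS}) gives $|q_{\rm tot}|<48.3f_0$ directly. For $z_f>9$, we integrate (\ref{Qdot}) from $z=9$, where $|Q|\le(\chi/n+2)^{1/2}f_0<48.3f_0$. This gives
\begin{equation}
|q_{\rm tot}(z_f)|\le(48.3+42.7+0.22+\sqrt2)f_0+6\zeta s^2<200\,\zeta s .
\end{equation}
For $m_N\le1$~TeV we can do better, since $n(z_f)\ge n(7.7)=7.6\times10^{-3}$ and so $|q_{\rm tot}|<28f_0$. Inserting these results in (\ref{etaB}), we arrive at
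\begin{equation}\label{bound}
|\eta_B|\le\sqrt{\frac{2m_{\max}}{m_N\theta^2}}\times
\begin{cases}5.3\times10^{-7},&m_N\le1~{\rm TeV},\\[1mm]1.73\times10^{-6},&m_N>1~{\rm TeV},\end{cases}
\qquad({\cal N}\le3,\ s\le10^{-3}).
\end{equation}
The bound holds for both mass orderings, both initial conditions, all CP phases and every Yukawa texture. In particular, it covers textures that protect the $\tau$ flavour.

One may ask whether higher orders in $\Delta$ undo the suppression by $s$. As a check, the long-lived eigenvector of $\Delta m_M-i\Gamma/2$ can be found exactly for $s\to0$. Let $w=a_1/|a_1|$ and $\Lambda=\lambda(1-\Xi)$. Its amplitudes into leptons, and its conjugated amplitudes into antileptons, are
\begin{equation}
a_3-w\,\frac{w^\dagger\Lambda a_3}{w^\dagger\Lambda w\pm i/2}.
\end{equation}
These have equal norms, because $w^\dagger a_3=0$. Their flavour asymmetries reproduce the long-lived part of (\ref{rhof}), with $\lambda$ in the denominator replaced by $w^\dagger\Lambda w=\lambda[1+{\cal O}(\xi)]$.

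\section{Four Heavy Neutrinos}

For ${\cal N}=4$ there can be two long-lived states. Choose a unit vector $w$ in lepton flavour space with all $w_l\ne0$, and let $\Pi=1-ww^\dagger$. Given any $m^\nu$, factorize
\begin{equation}\label{Takagi}
\Pi\,m^\nu\,\Pi^T=m_+f_+f_+^T+m_-f_-f_-^T,
\end{equation}
where $w,f_+,f_-$ are orthonormal. We take $w$ such that $m_+>m_->0$. The model is defined by
\begin{equation}\label{model}
\begin{aligned}
a_1&=\frac{1}{\sqrt2}\big(\sqrt{\Gamma_+}\,w+x\big),&\quad
a_3&=\sqrt c\,\big(\sqrt{m_+}\cosh r\,f_+-i\sqrt{m_-}\sinh r\,f_-\big),\\
a_2&=\frac{i}{\sqrt2}\big(\sqrt{\Gamma_+}\,w-x\big),&
a_4&=\sqrt c\,\big(i\sqrt{m_+}\sinh r\,f_++\sqrt{m_-}\cosh r\,f_-\big),
\end{aligned}
\end{equation}
where $r$ is a real parameter of Casas--Ibarra type~\cite{CI}, and
\begin{equation}
x=\frac{c}{\sqrt{\Gamma_+}}\Big[m^\nu w^*-\tfrac12w\,(w^\dagger m^\nu w^*)\Big].
\end{equation}
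Direct multiplication gives $aa^T=\sqrt{\Gamma_+}(wx^T+xw^T)+c\,\Pi m^\nu\Pi^T=c\,m^\nu$. The light-neutrino data are thus reproduced for all $\Gamma_+$ and $r$, whilst $\Omega=\theta^2[ww^\dagger+{\cal O}(s^2)]$.

The hierarchy in (\ref{model}) follows from a U(1) lepton symmetry of the kind used in~\cite{RtauL}, broken by one spurion of unit charge and size $s$. The charges are listed in Table~\ref{tab}.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
&$L_l,\ l_R$&$\nu_1+i\nu_2$&$\nu_3,\ \nu_4$&$\nu_1-i\nu_2$\\
\hline
U(1) charge&$+1$&$+1$&$0$&$-1$\\
Relative Yukawa coupling&&$1$&$s$&$s^2$\\
\hline
\end{tabular}
\caption{\it Lepton charges in the O(4) model. The universal Majorana mass respects this U(1).}\label{tab}
\end{table}

The long-lived pair is described by $\Gamma_{3,4}=\bar\Gamma(1\pm\delta)$ and $b_{34}=\kappa\bar\Gamma$, with
\begin{equation}
\bar\Gamma=c\,(m_++m_-)\cosh2r,\qquad\delta=\frac{m_+-m_-}{(m_++m_-)\cosh2r},\qquad\kappa=\tanh2r .
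\end{equation}
Neglecting $y_{e,\mu}$, we also have
\begin{equation}
\Delta_{34}=\lambda\xi\,\bar\Gamma\,{\cal I}\sqrt{1-\kappa^2-\delta^2},\qquad{\cal I}={\rm Re}(f_{+\tau}^*f_{-\tau}).
\end{equation}

We now take $s\to0$ by increasing $\Gamma_+$, with all other parameters fixed. The elements of $\Gamma$ between the two pairs are ${\cal O}(s\Gamma_\nu)$. They are removed by a rotation of order $s^3$, which changes $a_{3,4}$ by a relative amount ${\cal O}(s^2)$. A further rotation within the first pair preserves $a_2=ia_1+d$ with $|d|^2={\cal O}(s^2\Gamma_\nu)$. The estimates of the previous section therefore apply to $N_3$ and $N_4$ separately, with different constants. All sources other than the $(3,4)$ term, and the remainder $R$, have effects that vanish with $s$.

By (\ref{key}), the $(3,4)$ term of (\ref{uS}) is at most $\beta_{34}\sqrt D$, with $\|\beta_{34}\|_2$ bounded as $s\to0$. Equation~(\ref{Hthm}) then shows that $F$ and $\int D\,dt$ stay bounded. Since $(aa^\dagger)_{ll'}=\Gamma_+w_lw_{l'}^*+{\cal O}(\Gamma_\nu)$, the identities (\ref{ids}) show that $u_l-u_{l'}$ and $Y_{12}-u_l$ are ${\cal O}(s)$ in the $L^2$ norm. All three flavours and the quasi-Dirac pair thus share one chemical potential $\mu$, and (\ref{sig}) reduces to
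\begin{equation}\label{reduced}
\begin{gathered}
q_{\rm tot}=\chi\mu,\qquad Q=(\chi+2n)\mu,\\
\dot Q=2b_{34}\,{\rm Im}(\rho^f_{34}+\sigma_{34})-2\bar\Gamma n\mu,\qquad
\dot\sigma_{34}=-\gamma_{34}\sigma_{34}+ib_{34}n\mu .
\end{gathered}
\end{equation}
These equations do not contain $\Gamma_+$. In contrast to (\ref{bound}), the BAU tends to a constant at large mixing.

For $\bar\Gamma\gg H_N$, the kernels $P_{34}$ and $e^{-\gamma_{34}t}$ may be replaced by their time integrals. This is the usual strong-washout approximation, with relative error of order $H_N/(z\bar\Gamma)$. With $\omega=2\lambda\delta$,
\begin{equation}
\int_0^\infty P_{34}\,dt=\frac{2\delta^2(1+4\lambda^2)}{\bar\Gamma(1-\delta^2)(1+\omega^2)},\qquad
{\rm Im}\,\sigma_{34}=\frac{\kappa\,n\mu}{1+\omega^2}.
\end{equation}
Equation~(\ref{reduced}) then becomes
\begin{equation}\label{BE}
\frac{dQ}{dz}=\Big|\frac{dn}{dz}\Big|\,\Big(\varepsilon-\frac{Kz\,Q}{\chi+2n}\Big),
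\end{equation}
where
\begin{equation}\label{eps}
\varepsilon=-\xi\,{\cal I}\,\frac{\kappa\sqrt{1-\kappa^2-\delta^2}}{1-\delta^2}\,\frac{2\omega}{1+\omega^2},\qquad
K=\frac{2\bar\Gamma}{H_N}\Big(1-\frac{\kappa^2}{1+\omega^2}\Big).
\end{equation}

For $\omega\gg1$, $|\varepsilon|$ agrees with the sum of the two decay asymmetries of~\cite{GJN}. There, $m_\pm$ are the physical light-neutrino masses. Here they depend on $w$, so we can reach the maximum at $\omega=1$ while keeping $K$ moderate.

For a thermal initial abundance, $Q/\varepsilon\ge0$ at all times. Replacing $z/(\chi+2n)$ by $z_f/\chi$ in (\ref{BE}) then overestimates the washout. Solving the resulting equation gives
\begin{equation}\label{lower}
|\eta_B|\ge1.08\times10^{-2}\,\frac{\chi}{\chi+2n_f}\,\frac{\chi|\varepsilon|}{Kz_f}\Big[1-e^{-Kz_f(1-n_f)/\chi}\Big],\qquad n_f=n(z_f).
\end{equation}

Thermal and helicity-dependent effects can generate flavour asymmetries even for degenerate masses~\cite{degenerate}. They do not compete with (\ref{eps}). With a single chemical potential and $y_\tau=0$, the equations for $N_{3,4}$ contain only the $2\times2$ block of $a^\dagger a$ and its complex conjugate, whatever the thermal rates. These two matrices are exchanged by $N_4\to-N_4$, so CP is conserved in that limit.

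\section{Lepton Flavour Violation}

Nearly degenerate heavy neutrinos give~\cite{IP}
\begin{equation}\label{Br}
B(\mu\to e\gamma)=\frac{3\alpha}{8\pi}\,G(m_N)\,|\Omega_{e\mu}|^2,
\end{equation}
where the loop factor satisfies $G\le1$ and $G(1~{\rm TeV})=0.88$. The MEG~II limit is $1.5\times10^{-13}$, and the expected final sensitivity is $6\times10^{-14}$~\cite{MEG}.

Consider first ${\cal N}\le3$. By (\ref{bound}), the observed BAU requires $s>10^{-3}$ for $m_N\le1$~TeV, and $s>3.5\times10^{-4}$ for larger masses. In either case, (\ref{sdef}) gives $\theta^2\le1.2\times10^{-6}$. Since $\Omega$ is positive semidefinite, $|\Omega_{e\mu}|\le\theta^2/2$, and so
\begin{equation}\label{Brbound}
|\Omega_{e\mu}|\le6\times10^{-7},\qquad B(\mu\to e\gamma)<4\times10^{-16}\qquad({\cal N}\le3).
\end{equation}
This is more than two orders of magnitude below the MEG~II sensitivity. If the source were doubled by the additional mixing term advocated in~\cite{DMPT}, the bound would still be $4\times10^{-15}$.

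For ${\cal N}=4$, we give an explicit example with normal ordering and $m_1=0$. Let $U_k$ be the columns of the lepton mixing matrix, rephased so that $U_{\tau1},U_{\tau3}>0>U_{\tau2}$. We fix the Majorana phase and the vector $w$ by
\begin{equation}
m^\nu=m_3U_3U_3^T-m_2U_2U_2^T,\qquad w=i\hat w_1U_1+\hat w_2U_2+\hat w_3U_3,
\end{equation}
with $\hat w_k>0$ and
\begin{equation}
\hat w_1^2=\frac{m_+m_-}{m_2m_3},\qquad
\hat w_2^2=\frac{(m_2+m_+)(m_2-m_-)}{m_2(m_2+m_3)},\qquad
\hat w_3^2=\frac{(m_3-m_+)(m_3+m_-)}{m_3(m_2+m_3)}.
\end{equation}
In the frame $(iU_1,U_2,U_3)$, $w$ is real and $m^\nu={\rm diag}(0,-m_2,m_3)$. The eigenvalues $p$ of $m^\nu$ restricted to the plane orthogonal to $w$ solve
\begin{equation}
\frac{\hat w_1^2}{p}+\frac{\hat w_2^2}{p+m_2}+\frac{\hat w_3^2}{p-m_3}=0,
\end{equation}
whose roots are $m_+$ and $-m_-$. If $e_\pm$ are the corresponding real eigenvectors, then (\ref{Takagi}) holds with $f_+=e_+$ and $f_-=ie_-$. Since $e_+\times e_-=\pm\hat w$, we obtain
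\begin{equation}\label{Itau}
|{\cal I}|=|U_{\tau1}|\big(\hat w_2|U_{\tau3}|+\hat w_3|U_{\tau2}|\big).
\end{equation}

We take $m_2=8.65$~meV, $m_3=50.1$~meV, $\sin^2\theta_{12}=0.308$, $\sin^2\theta_{23}=0.470$, $\sin^2\theta_{13}=0.0222$ and $\delta_{\rm CP}=\pi$, in agreement with~\cite{NuFIT}. Then $U_{\tau k}=(0.471,-0.510,0.720)$. For the model parameters we choose
\begin{equation}
m_N=1~{\rm TeV},\quad\theta^2=5\times10^{-5},\quad m_+=8.6~{\rm meV},\quad m_-=7.4~{\rm meV},\quad|\sinh2r|=1 .
\end{equation}
This gives $s=4.5\times10^{-5}$, $\hat w=(0.383,0.206,0.900)$, $|{\cal I}|=0.286$ and
\begin{equation}
(w_e,w_\mu,w_\tau)=(-0.021+0.315i,\ 0.747-0.122i,\ 0.543+0.180i).
\end{equation}
With $y_\tau=0.010$, the remaining quantities are
\begin{equation}
\begin{gathered}
\lambda=9.75,\qquad\xi=2.91\times10^{-5},\qquad\delta=0.053,\qquad\omega=1.03,\\
\bar\Gamma/H_N=10.6,\qquad K=16.1,\qquad|\varepsilon|=4.2\times10^{-6}.
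\end{gathered}
\end{equation}
Equations~(\ref{lower}) and (\ref{Br}) now yield
\begin{equation}\label{result}
|\eta_B|\ge2.1\times10^{-9},\qquad B(\mu\to e\gamma)=1.1\times10^{-13}\qquad({\cal N}=4).
\end{equation}
The asymmetry exceeds the observed one by more than a factor of three. By (\ref{reduced}), it is a continuous odd function of $r$, whereas $\Omega_{e\mu}$ does not depend on $r$ at leading order in $s$. Some smaller value of $|r|$ therefore gives $\eta_B^{\rm obs}$, with the correct sign and the same LFV rate.

This margin is much larger than the error of the strong-washout approximation, which is a few per cent at freeze-out, $z\approx5$. It also covers the neglected non-leading logarithms, which are of relative order $1/\ln(M_X/m_N)$. A vanishing initial abundance adds an early contribution to $Q$ of order $-\varepsilon$. The washout in (\ref{BE}) between $z=1$ and $z_f$ reduces it to about $0.01|\varepsilon|$ or less, compared with $|Q|\ge0.047|\varepsilon|$.

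The example extends to other inputs. As $\delta_{\rm CP}$ varies, (\ref{Itau}) stays above $0.20$. For inverted ordering with $m_3=0$, the relabelling $(1,2,3)\to(3,1,2)$ gives $|{\cal I}|>0.34$ for the same $m_\pm$. For larger masses, one may apply (\ref{lower}) at $z=8$, after which the washout removes at most 14\% of $Q$. With the other parameters of the example unchanged, this gives $|\eta_B|\ge1.6\times10^{-9}$ up to $m_N=10$~TeV.

\section{Conclusions}

We have studied RL with heavy-neutrino masses that are exactly universal at the GUT scale, including the running due to the charged-lepton Yukawa couplings. With at most three heavy neutrinos, the BAU obeys the bound (\ref{bound}), which falls as the inverse of the mixing angle. Successful leptogenesis then implies $B(\mu\to e\gamma)<4\times10^{-16}$. With four, the BAU tends to a non-zero constant at large mixing. It can take its observed value with $\mu\to e\gamma$ close to the present limit, without any mass splitting put in by hand.

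The bound for three neutrinos has been established for (\ref{KE1}) and (\ref{KE2}) at first order in $y_l^2$. These equations omit thermal masses and scatterings, and are least accurate for $m_N$ near 100~GeV. Moreover, (\ref{Brbound}) leaves a small window for $\mu\to e$ conversion, where Mu2e and COMET may reach $|\Omega_{e\mu}|\approx2\times10^{-7}$~\cite{GKP}. Within this framework, a signal at MEG~II would require at least four heavy neutrinos.

\end{document}
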